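# A short proof of the dimension bound for deformation cones of 2-cubical combinatorial zonotopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curtis, O'Brien, Padrol and Poullot proved that a polytope combinatorially equivalent to a 2-cubical zonotope with $m$ generators has a deformation cone of dimension at most $m$. We give a short, self-contained proof: a deformation is determined by its edge lengths along a single monotone path. The argument is one induction on the length of a path, and the same induction proves their extension to oriented matroids.

## 1. Introduction

Let $P$ be a polytope with edge set $E$. Let $L(P)$ be the space of all $\lambda\in\mathbb R^E$ such that

$$\lambda_{v_1v_2}(v_2-v_1)+\lambda_{v_2v_3}(v_3-v_2)+\dots+\lambda_{v_kv_1}(v_1-v_k)=0 \tag{1}$$

for every 2-face of $P$ with cyclically ordered vertices $v_1,\dots,v_k$. The *deformation cone* of $P$ is $\mathrm{DC}(P)=L(P)\cap\mathbb R^E_{\ge0}$. It parametrizes the Minkowski summands of dilates of $P$, up to translation.

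A zonotope is *2-cubical* if all its 2-faces are quadrilaterals. Equivalently, no three of its distinct edge directions are coplanar.

**Theorem 1** (Curtis, O'Brien, Padrol, Poullot [4]). *Let $Z$ be a 2-cubical zonotope that is the Minkowski sum of $m$ segments, and let $P$ be a polytope combinatorially equivalent to $Z$. Then $\dim \mathrm{DC}(P)\le m$.*

**Previous results.** Castillo, Doolittle, Goeckner, Ross and Ying [2] proved that the deformation cone of a combinatorial $d$-cube is simplicial of dimension $d$. Padrol and Poullot [6] showed that a 2-cubical zonotope with $m$ pairwise non-parallel generators has a simplicial deformation cone of dimension $m$, so Theorem 1 is tight. The paper [4] also shows that the inequality can be strict, and extends it to oriented matroids.

The only earlier proof of Theorem 1 that I know is the one in [4]. It finds $m$ edges that determine $\lambda$ by an algorithm that grows a convex region of the normal fan, one hyperplane at a time, while maintaining a "huddled set" of hyperplanes. To justify each step, it reorients the arrangement, runs the algorithm again with restricted choices, and identifies the region produced by this second run.

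**What is new.** We work with paths instead of regions. This removes the algorithm, its invariant and the second run. It also gives an explicit form of the theorem:

> *Every $\lambda\in L(P)$ is determined by its values along any one shortest edge path between two antipodal vertices of $Z$.*

Section 2 contains the entire proof. It uses only the description of the faces of a zonotope and the fact that a non-optimal vertex of a polytope has an improving edge [9]. Section 3 proves the extension to oriented matroids and is not needed for Theorem 1.

**Credit for ideas.** The observation (Q) below, and the idea of propagating it along a hyperplane, come from [4]. Walking along a generic segment in an arrangement is classical; see Edelman [5, Proposition 1.1]. The induction is modelled on the theorem that minimal galleries with the same ends are connected by moves across 2-faces. That theorem is due, in increasing generality, to Tits, Deligne, Salvetti [8], and Cordovil and Moreira [3]; see [7, Section 2] for the history. None of these results is assumed.

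## 2. Proof of Theorem 1

### Setup

Merging parallel segments and discarding trivial ones only lowers $m$. So, up to translation, $Z=\sum_{i=1}^m[0,a_i]\subset\mathbb R^d$, where any three or fewer of the $a_i$ are linearly independent. Put $H_i=a_i^\perp$, and choose a vector $p$ on no $H_i$. Replacing $a_i$ by $-a_i$ only translates $Z$, so we may assume $\langle p,a_i\rangle>0$ for all $i$.

The face of $Z$ on which $\langle x,\cdot\rangle$ is maximal is

$$Z^x=\sum_{\langle x,a_i\rangle>0}a_i\;+\sum_{\langle x,a_i\rangle=0}[0,a_i]. \tag{2}$$

Thus every edge has the form $[u,u+a_i]$. Give it the *label* $i$ and direct it from $u$ to $u+a_i$.

A vertex $u=Z^x$ corresponds to a chamber of the arrangement $\{H_i\}$, and so to the set $I(u)=\{i:\langle x,a_i\rangle>0\}$. Following an edge with label $i$ adds the new element $i$ to this set. Hence:

**(A)** *A directed path repeats no label, and two directed paths with the same ends use the same labels.*

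Edges point in the direction of increasing $\langle p,\cdot\rangle$. So the only source is the minimizing vertex $s$, and the only sink is the maximizing vertex $t$. Hence:

**(B)** *Every edge lies on a directed path from $s$ to $t$.*

### Ladders

A *ladder* is a strip of $k\ge0$ quadrilateral 2-faces whose edges are directed as follows. The vertical edges are its *rungs*, and the two horizontal paths are its *rails*.

$$\begin{array}{ccccccc}
u'&\longrightarrow&\bullet&\longrightarrow&\cdots&\longrightarrow&w'\\
\uparrow&&\uparrow&&&&\uparrow\\
u&\longrightarrow&\bullet&\longrightarrow&\cdots&\longrightarrow&w
\end{array}$$

**Lemma 2.** *Suppose that the edges $u\to u'$ and $w\to w'$ have the same label $e$, and that there is a directed path from $u$ to $w$. Then these edges are the first and last rungs of a ladder.*

*Proof.* Write the two edges as $Z^x$ and $Z^y$, where $x$ and $y$ lie on $H_e$ and on no other $H_i$. For distinct $e,i,j$, the subspace $\mathbb Rx+(H_e\cap H_i\cap H_j)$ has dimension $d-2$. Perturb $y$ within $H_e$ to avoid all these subspaces. Then the segment from $x$ to $y$ crosses the hyperplanes $H_i$, $i\ne e$, one at a time. Since $I(u)\subseteq I(w)$, each crossing goes from the negative to the positive side.

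Let $z$ move along this segment. By (2), when $z$ crosses $H_i$, the face $Z^z$ changes from an edge $R$ with label $e$, through the parallelogram $R+[0,a_i]$, to the edge $R+a_i$. These parallelograms form the ladder. ∎

### The induction

Identify the faces of $P$ with those of $Z$, and fix $\lambda\in L(P)$. Call an edge or a path *null* if $\lambda$ vanishes on it.

**(Q)** *If two adjacent edges of a quadrilateral 2-face are null, then so are the other two.*

Indeed, the other two edges are also adjacent. Their directions in $P$ are therefore linearly independent, and (1) forces both coefficients to vanish.

**Claim.** *Let $\alpha$ and $\beta$ be directed paths with the same ends. If $\alpha$ is null, then so is $\beta$.*

*Proof.* By (A) the two paths have the same length. We induct on this length, the case of length $0$ being trivial.

Let $u\to u'$ be the first edge of $\alpha$. By (A), $\beta$ contains an edge $w\to w'$ with the same label. Let $\beta_1$ and $\beta_2$ be the parts of $\beta$ before and after this edge. Since $\beta_1$ leads from $u$ to $w$, Lemma 2 gives a ladder from $u\to u'$ to $w\to w'$.

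1. The upper rail followed by $\beta_2$ has the same ends as $\alpha$ with its first edge removed. By induction, the upper rail and $\beta_2$ are null.
2. The first rung is null, as it belongs to $\alpha$. Applying (Q) from left to right shows that the whole ladder is null, including $w\to w'$ and the lower rail.
3. The path $\beta_1$ is shorter than $\beta$ and has the same ends as the lower rail. By induction, $\beta_1$ is null.

So all three parts of $\beta$ are null. ∎

Now fix a directed path $\alpha$ from $s$ to $t$. By (A) it has at most $m$ edges. If $\lambda\in L(P)$ vanishes on $\alpha$, then $\lambda=0$ by the Claim and (B). Thus restriction to the edges of $\alpha$ is an injective linear map on $L(P)$, and

$$\dim\mathrm{DC}(P)\le\dim L(P)\le m .$$

This proves Theorem 1. ∎

*Remark.* By the choice of $p$, the vertices $s,t$ can be any antipodal pair. Every path from $s$ to $t$ must traverse an edge of each label in the forward direction, so the shortest such paths are exactly the directed ones. This gives the explicit form stated in the introduction.

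## 3. The extension to oriented matroids

**Theorem 3** ([4]). *Let $\mathcal M$ be a simple 2-cocubical oriented matroid on $m$ elements, and let $P$ be a polytope combinatorially equivalent to $\mathcal M$. Then $\dim\mathrm{DC}(P)\le m$.*

We regard $\mathcal M\subseteq\{+,-,0\}^m$ as its set of covectors, ordered componentwise by $0<+$ and $0<-$. By the covector axioms [1, Definition 4.1.1], it has the following two properties.

- It is closed under negation and under the composition $X\circ Y$, which replaces the zeros of $X$ by the corresponding entries of $Y$.
- (Elimination.) If $X,Y\in\mathcal M$ and $X_i=-Y_i\ne0$, then some $W\in\mathcal M$ has $W_i=0$ and agrees with $X$ and $Y$ wherever they agree.

The hypothesis "simple and 2-cocubical" says:

$(*)$ *Every set of at most two elements is the zero set of a covector.*

"Combinatorially equivalent" means that there is an order-reversing bijection between $\mathcal M$ and the nonempty faces of $P$, with order-reversing inverse. We identify the two.

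The induction in Section 2 used only (A), (B) and Lemma 2, so it suffices to check these. The next lemma replaces the generic segment. It is standard (compare [1, Section 4.2]), and we prove it for completeness.

**Lemma 4.** *Let $X,Y\in\mathcal M$ have the same zero set $F$, with $|F|\le1$. Then one can pass from $X$ to $Y$ within $\mathcal M$ by reversing, one at a time and once each, the signs in which they differ. At each step, setting the reversed entry to $0$ also gives a covector.*

*Proof.* Induct on the number of positions in which $X$ and $Y$ differ; the case $X=Y$ is trivial. Let $i$ be such a position, and take $W$ from elimination. If $i$ is the only such position, then $W$ is the required covector with an additional zero, and we are done.

Otherwise, use $(*)$ to choose $V\in\mathcal M$ with zero set $F\cup\{i\}$. The covectors $W\circ V\circ X$ and $W\circ V\circ Y$ have zero set $F$, agree with $X$ and $Y$ wherever these agree, and differ from each other exactly at $i$. So one of them, say $U$, is neither $X$ nor $Y$. Apply induction to the pairs $(X,U)$ and $(U,Y)$. ∎

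*Proof of Theorem 3.* Suppose that a covector $X$ vanishes at $j$. By $(*)$ there are covectors $V$ with zero set $\{j\}$ and $T$ with no zeros. The covectors $X\circ(\pm V)$ vanish only at $j$, and composing them with $\pm T$ fills this zero with either sign. It follows that:

- the vertices of $P$ are the covectors with no zero;
- the edges of $P$ are the covectors with exactly one zero;
- a covector with exactly two zeros is a quadrilateral, since every way of filling one or both of its zeros gives a covector.

Reorient $\mathcal M$ so that $s=(-,\dots,-)$, and hence $t=(+,\dots,+)$, is a covector. Label each edge by the position of its zero, and direct it from $-$ to $+$. Then (A) is immediate.

For (B), given an edge $u\to u'$, apply Lemma 4 with $F=\varnothing$ to the pairs $(s,u)$ and $(u',t)$.

For Lemma 2, apply Lemma 4 with $F=\{e\}$ to the two given edges. This yields a sequence of edges with label $e$ in which consecutive edges are opposite sides of a quadrilateral. Since there is a directed path from $u$ to $w$, each reversed sign goes from $-$ to $+$. So these quadrilaterals form a ladder.

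The induction of Section 2 now applies word for word and gives $\dim\mathrm{DC}(P)\le m$. ∎

## References

[1] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.

[2] F. Castillo, J. Doolittle, B. Goeckner, M. S. Ross and L. Ying, Minkowski summands of cubes, *Bull. London Math. Soc.* 54 (2022).

[3] R. Cordovil and M. L. Moreira, A homotopy theorem on oriented matroids, *Discrete Math.* 111 (1993).

[4] J. Curtis, G. O'Brien, A. Padrol and G. Poullot, Deformation cones of 2-cubical combinatorial zonotopes, arXiv:2610.13441 (2026).

[5] P. H. Edelman, A partial order on the regions of $\mathbb R^n$ dissected by hyperplanes, *Trans. Amer. Math. Soc.* 283 (1984).

[6] A. Padrol and G. Poullot, preprint on the graph of implicit edge dependencies (2026), Example 4.2.7, as cited in [4].

[7] V. Reiner and Y. Roichman, Diameter of graphs of reduced words and galleries, *Trans. Amer. Math. Soc.* 365 (2013); arXiv:0906.4768.

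[8] M. Salvetti, Topology of the complement of real hyperplanes in $\mathbb C^N$, *Invent. Math.* 88 (1987).

[9] G. M. Ziegler, *Lectures on Polytopes*, Springer, 1995, Lectures 3 and 7.
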